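\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\oc}{\hat{\mathbb C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\sg}{\sigma}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Recurrent functions with polynomial Schwarzian derivative]{Ergodic properties of recurrent functions with polynomial Schwarzian derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mayer and Urba\'nski showed that the invariant measure equivalent to the $h$--conformal measure of a sub-expanding function of order $\rho$ with polynomial Schwarzian derivative is finite exactly when $h>3\rho/(\rho+1)$. We replace sub-expansion by a summability condition which allows the orbits of the asymptotic values to be unbounded, recurrent and even dense in the sphere. Under this condition we construct the $\sg$--finite invariant measure and give a necessary and sufficient condition for its finiteness, which contains theirs. We then prove a Jakobson--Rees theorem for the tangent family: for a set of parameters $\lambda$ of positive area, $\lambda\tan z$ has dense singular orbits and an exact invariant probability measure equivalent to Lebesgue measure.
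\end{abstract}

\maketitle

\section{Introduction}

A transcendental meromorphic function $f$ with polynomial Schwarzian derivative has no critical points and finitely many asymptotic values. An orbit that goes deep into a logarithmic tract lands extremely close to one of these values and then follows it for a long time. The average length of such excursions decides whether the natural invariant measure is finite.

Mayer and Urba\'nski \cite{MU} settled this question for sub-expanding functions, whose post-singular set is bounded and expanding in the Julia set. If an asymptotic value lies in the Julia set, the invariant measure equivalent to the $h$--conformal measure is finite if and only if $h>3\rho/(\rho+1)$, where $\rho$ is the order of $f$. For Lebesgue measure and more general meromorphic functions with bounded post-singular set, Kotus and \'Swi\k{a}tek \cite{KS} found an integrability condition sufficient for finiteness, and Dobbs \cite{D1} proved it necessary. Even the general construction of $\sg$--finite measures in \cite{D1} starts from a disc that meets the Julia set and avoids the post-singular set. So none of these results applies when a singular orbit is dense.

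Here we treat such functions. Throughout, the set $\cA$ of asymptotic values is contained in $\C$, those in the Fatou set are attracted by attracting cycles, and no point of $\cA_J=\cA\cap J_f$ is a prepole. For $a\in\cA_J$ put
$$
v_n(a)=f^n(a),\qquad D_n(a)=|(f^n)'(a)|_\sg,\qquad L_n(a)=1+\log\max_{0\le k\le n}D_k(a).
$$
We call an $h$--conformal probability measure $m$ on $J_f$ \emph{regular} if it has no atoms and $m(D(v_n(a),r))\asymp r^h$, uniformly in $a\in\cA_J$, $n\ge0$ and $r\le1$. If $J_f=\oc$, the normalized spherical area is regular, with $h=2$.

\begin{thm}\label{main}
Let $m$ be a regular $h$--conformal measure of $f$ and put $p=h(\rho+1)/\rho$. Suppose that, for some $0<q<p-1$,
\begin{equation}\label{S}
\sum_{a\in\cA_J}\sum_{n\ge0}\frac{(1+|v_n(a)|)^{h(\rho+1)}}{L_n(a)^{q}}<\infty .
\end{equation}
Then $m$ is conservative and ergodic, and there is a $\sg$--finite invariant measure $\mu$ equivalent to $m$, unique up to a constant factor. Moreover,
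$$
\mu\ \text{ is finite}\quad\text{if and only if}\quad \sum_{a\in\cA_J}\sum_{n\ge0}L_n(a)^{2-p}<\infty .
$$
If $\mu$ is finite, then $(f,\mu)$ is metrically exact and its natural extension is K-mixing.
\end{thm}

Sub-expanding functions satisfy the hypotheses and have $L_n\asymp n+1$ (Section \ref{class}), so the criterion becomes $p>3$. This is the main theorem of \cite{MU}. The same threshold persists well beyond that class.

\begin{cor}\label{cor}
In Theorem \ref{main}, let $\cA_J\ne\emptyset$. If $h\le3\rho/(\rho+1)$, then $\mu$ is infinite. If $h>3\rho/(\rho+1)$ and $\limsup_n n/L_n(a)<\infty$ for all $a\in\cA_J$ (for instance under the Collet--Eckmann condition), then $\mu$ is finite.
\end{cor}

When $h<2$, the existence of a regular conformal measure is a hypothesis, which we verify only for sub-expanding functions. When $J_f=\oc$, only \eqref{S} has to be checked. Some restriction on how the singular orbits approach $\infty$ is needed, since Lebesgue measure is not ergodic if all asymptotic values are prepoles \cite{CJK}. Our second result shows that \eqref{S} holds for many functions outside the reach of the earlier theorems.

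\begin{thm}\label{tan}
The parameter $\pi i$ is a Lebesgue density point of the set of $\lambda\in\C$ for which $f_\lambda(z)=\lambda\tan z$ has the following properties.
\begin{enumerate}
\item The Julia set is $\oc$ and \eqref{S} holds with $h=2$.
\item The orbits of both asymptotic values are dense in $\oc$.
\item There is an exact invariant probability measure equivalent to Lebesgue measure.
\end{enumerate}
\end{thm}

This is a transcendental counterpart of the theorems of Jakobson \cite{J} and Rees \cite{R}. The exponential family behaves in the opposite way: Dobbs \cite{D2} proved that its Misiurewicz parameters are density points of the hyperbolic ones. On the interval, logarithmic tracts correspond to flat critical points, studied in \cite{BM} and, in families, in \cite{Th}.

Both theorems rest on a renewal inequality for a weighted transfer operator (Proposition \ref{renewal}). Cutting backward orbits at their passages near singularities is an idea from the work of Graczyk and Smirnov \cite{GS} on rational maps, and the choice of radii in Lemma \ref{passage} is a form of Przytycki's shrinking neighborhoods \cite{P}. The density point proof of exactness follows \cite{MU}, the invariant density is a ratio limit in the spirit of Martens \cite{Ma}, and the proof of infiniteness adapts the use of Kac's lemma in \cite{D1}. Section \ref{tangent} is a parameter exclusion in the tradition of \cite{BC,Ts}.

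\section{The class of functions and definitions}\label{class}

\subsection{Definitions}
Distances, discs $D(z,r)$ and derivatives $|\cdot|_\sg$ refer to the metric $|dz|/(1+|z|^2)$. We write $u\preceq v$ if $u\le Cv$, and $u\asymp v$ if also $v\preceq u$. We put $x_j=f^j(x)$, and drop $a$ from $v_n,D_n,L_n$ when it is clear. A measure $m$ is $h$--conformal if $m(f(E))=\int_E|f'|_\sg^h\,dm$ whenever $f$ is injective on $E$.

Prepoles and repelling periodic points are dense in $J_f$ \cite{B}. By Picard's theorem, every disc meeting $J_f$ therefore has an iterated image that misses at most two points of $\oc$. In particular an atomless conformal measure on $J_f$ has full support.

\subsection{Functions with polynomial Schwarzian derivative}
Fix a small $T>0$. The map $f$ is locally injective and is a covering over $\oc\setminus\cA$. Each component of $f^{-1}(D(a,T))$, $a\in\cA$, is either mapped conformally onto $D(a,T)$ or is one of finitely many logarithmic tracts. Let $U_a$ be the union of these tracts. Put
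$$
s(z)=(1+|z|)^{-(\rho+1)},\qquad y(z)=-\log\dist(f(z),a)\quad\text{for } z\in U_a,
$$
and $y=0$ outside the tracts. The asymptotic formulas of Hille (see \cite[\S\S2.2, 2.4, 3.1]{MU}) give
\begin{equation}\label{der}
|f'(z)|_\sg\asymp e^{-y(z)}/s(z),\qquad y(z)\preceq(1+|z|)^\rho\qquad(z\in\C).
\end{equation}
They also show that, if $\dist(w,a)=e^{-y}<T$, the preimages of $w$ in a tract can be numbered $z_l$, $l\in\mathbb Z$, so that $(1+|z_l|)^\rho\asymp y+|l|$. Hence, for $p=h(\rho+1)/\rho>1$,
\begin{equation}\label{line}
\sum_{z\in U_a\cap f^{-1}(w)}s(z)^h\asymp y^{1-p}.
\end{equation}

\subsection{Distortion}
\begin{lem}\label{koebe}
There are $\delta_0\in(0,1)$ and $K\ge1$ such that every inverse branch $g$ of $f^n$, $n\geq0$, defined on a disc $D(w,r)$ with $r\le\delta_0$, satisfies:
\begin{enumerate}
\item[(a)] $r|g'(w)|_\sg\le K$;
\item[(b)] $g(D(w,t))\supset D(g(w),t|g'(w)|_\sg/K)$ for $t\le r$;
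\item[(c)] $\log|g'|_\sg$ and, if $n\ge1$, $\log(1+|g|)$ are $K/r$--Lipschitz on $D(w,r/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take two disjoint finite unions of repelling cycles, each with at least three points, and let $2\delta_0$ be less than their distance. The disc misses one of these sets, so $g$ omits it. Two of the omitted points are at a definite distance from $g(w)$. Rotate one of them to $\infty$ and apply the Koebe theorems. This gives everything but the claim on $\log(1+|g|)$. For that, note that $g$ omits $\infty$, so (b) gives $r|g'(x)|_\sg\preceq\dist(g(x),\infty)$ on $D(w,r/2)$.
\end{proof}

We also take $\delta_0$ smaller than the distance from $J_f$ to the orbits of the asymptotic values in the Fatou set. The branch of $f^{-1}$ taking $f(z)$ to $z$ exists on a disc of radius $\asymp e^{-y(z)}$. So Lemma \ref{koebe} and \eqref{der} give $c>0$ such that
\begin{equation}\label{lip}
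\bigl|\log|f'(z')|_\sg-\log|f'(z)|_\sg\bigr|\preceq\dist(z,z')/s(z)\quad\text{if }\dist(z,z')\le c\,s(z).
\end{equation}

Let $r_n(x)>0$ be the largest $r\le\delta_0$ such that the branch of $f^{-n}$ taking $x_n$ to $x$ extends to $D(x_n,r)$. The time $n$ is \emph{$\delta$--good} for $x$ if $r_n(x)\ge\delta$, and \emph{$\delta$--bad} otherwise. For $j\le n$ we have
\begin{equation}\label{tail}
r_{n-j}(x_j)\ge r_n(x),\qquad |(f^{n-j})'(x_j)|_\sg\ge r_n(x)/K .
\end{equation}

\begin{lem}\label{shrink}
For all $\delta,t>0$ there is $n_*$ such that $|(f^n)'(x)|_\sg>t$ whenever $x\in J_f$ and $n\ge n_*$ is $\delta$--good for $x$.
\end{lem}

\begin{proof}
If $|(f^n)'(x)|_\sg\le t$, then $f^n$ is defined on $D(x,\delta/Kt)$ by Lemma \ref{koebe}(b). This bounds $n$, because every such disc contains a point of a fixed finite set of prepoles.
\end{proof}

\subsection{First observations}
Since $L_k$ is nondecreasing, \eqref{S} implies
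\begin{equation}\label{growth}
k+1\preceq L_k^q,\qquad (1+|v_k|)^{h(\rho+1)}\preceq L_k^q .
\end{equation}
Let $m$ be regular and $a\in\cA_J$. Annuli about $a$ of radius $r$ and large fixed modulus have measure $\asymp r^h$. By conformality, \eqref{der} and \eqref{line}, for large $t$,
$$
m(U_a\cap\{y\ge t\})\asymp\int_{\{\dist(w,a)\le e^{-t}\}}\frac{|\log\dist(w,a)|^{1-p}}{\dist(w,a)^h}\,dm(w)\asymp\sum_{l\ge t}l^{1-p}.
$$
As $m$ is finite, we conclude that
\begin{equation}\label{tract}
p>2\qquad\text{and}\qquad m(U_a\cap\{y\ge t\})\asymp t^{2-p}.
\end{equation}

Suppose now that $f$ is sub-expanding. By \cite[\S3]{MU} it has an atomless $h$--conformal measure with $p>2$. Each small disc $D(v_n,r)$ is mapped by an iterate of $f$, with bounded distortion, onto a set of definite size, so this measure is regular. The $v_n$ are bounded and $L_n\asymp n+1$, so \eqref{S} holds for $1<q<p-1$.

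\section{The transfer operator and conformal measures}\label{conf}

In the first two subsections we do not assume \eqref{S}. We work either on $X=J_f$ with a regular conformal measure $m$ and $p>1$, or on $X=\oc$ with the normalized area $m$. The notation $v_k,D_k,L_k$ is used for all $a\in\cA\cap X$, as long as $f^k(a)$ is defined.

\subsection{Passages through the tracts}
\begin{lem}\label{passage}
There is a constant $A$ with the following property. Let $x\in X$, $w=x_n$ and $r_n(x)<\delta_0/2$. Then there are $a\in\cA\cap X$ and $0\le k<n$ such that $d=\dist(w,v_k(a))$ and $Y=\log(D_k(a)/d)$ satisfy
\begin{equation}\label{dY}
r_n(x)\le d\le2r_n(x),\qquad Y\ge L_k(a)-A\log(k+2).
\end{equation}
Suppose moreover that $Y\ge2A\log(k+2)$, and put $j=n-k-1$, $z=x_j$. Then $Y\ge L_k/2$, $z\in U_a$, $y(z)\ge Y/2$, the point $f(z)$ depends only on $(w,a,k)$, and
\begin{equation}\label{block}
|(f^{k+1})'(z)|_\sg^{-1}\preceq\min\{r_j(x),s(z)\}/d .
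\end{equation}
\end{lem}

\begin{proof}
The radii $t_i=r_i(x_{n-i})$ decrease from $t_0=\delta_0$ to $t_n=r_n(x)$. Let $\varepsilon_i=(i+2)^{-2}$, so that $\prod_{i\ge0}(1-\varepsilon_i)=1/2$. There is then a last $k<n$ with $t_{k+1}\le(1-\varepsilon_k)t_k$, and $t_n\le t_{k+1}\le2t_n$.

Let $\phi$ be the branch of $f^{-k}$ on $D(w,t_k)$ along the given orbit. The next branch cannot be continued along some radius $[w,v]$ of $D(w,t_{k+1})$ up to its endpoint $v$. Hence $a=\phi(v)$ is an asymptotic value, $v=v_k(a)$ and $d=t_{k+1}$. Since $d<\delta_0$, we have $a\in X$.

For $i\le k$, the branch $f^i\circ\phi$ is defined on $D(v,\varepsilon_kd)$. Lemma \ref{koebe}(a) gives $\varepsilon_kd\,D_i/D_k\le K$, and \eqref{dY} follows. Next apply Lemma \ref{koebe}(c) along a chain of $O(\log(1/\varepsilon_k))$ discs covering $[w,v]$. For $A$ large this gives $|\phi'|_\sg\le(k+2)^A/D_k$ on $[w,v]$. So $\phi([w,v])$ lies within $(k+2)^Ae^{-Y}$ of $a$.

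Now let $Y\ge2A\log(k+2)$. Then $Y\ge L_k/2$ by \eqref{dY}, and the last distance is at most $e^{-Y/2}\le2^{-A}<T$. The lift of $\phi([w,v))$ starting at $z$ thus stays in one component of $f^{-1}(D(a,T))$. This component is a tract, since the lift has no endpoint in $\C$. Hence $z\in U_a$ and $y(z)\ge Y/2$. The branch $\phi$ is determined, on a disc centered at $w$ and containing $v_k$, by $\phi(v_k)=a$. So $f(z)=\phi(w)$ depends only on $(w,a,k)$.

Let $g$ be the branch of $f^{-(k+1)}$ with $g(w)=z$. As $a\notin\phi(D(w,d))$, Lemma \ref{koebe}(b) gives $d|\phi'(w)|_\sg\le Ke^{-y(z)}$. By \eqref{der}, $|g'(w)|_\sg\preceq s(z)/d$. Finally, the branch of $f^{-j}$ taking $z$ to $x$ extends to $g(D(w,t_n))$. By Lemma \ref{koebe}(a),(b) we get $r_j(x)\succeq t_n|g'(w)|_\sg$. This proves \eqref{block}.
\end{proof}

\subsection{A renewal inequality}
We denote the orbit $x_0,\dots,x_n$ in $X$ by $(x,n)$. A Borel family $\cF$ of orbits is \emph{hereditary} if $(x,n)\in\cF$ implies $(x,j)\in\cF$ for all $j\le n$. Fix such a family and $\delta\le\delta_0/2$. For $w\in X\setminus\{\infty\}$ let
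$$
u_n(w)=\sum_{x\in f^{-n}(w),\ (x,n)\in\cF}|(f^n)'(x)|_\sg^{-h}.
$$
By conformality, $u_n\,dm$ is the image under $f^n$ of $m$ restricted to $\{x:(x,n)\in\cF\}$. We use two variants of this sum.
\begin{itemize}
\item $\beta_n$ is the supremum over $w$ of the sum restricted to those $x$ for which $n$ is $\delta$--good.
\item $\alpha_n$ is the supremum over $w$ of the sum with each term multiplied by $\chi_n(x)^h$, where $\chi_n(x)=\min\{1,r_n(x)/s(x_n)\}$.
\end{itemize}
Clearly $\beta_n\le\delta^{-h}\alpha_n$. Distinct branches of $f^{-n}$ on $D(w,\delta)$ have disjoint images, and $\inf_{w\in X}m(D(w,\delta/2))>0$. So Lemma \ref{koebe}(c) gives
\begin{equation}\label{beta}
\beta_n\le C(\delta)\quad\text{for all }n .
\end{equation}

Given $M\ge1$ and $N\le\infty$, consider the following condition.
\begin{itemize}
\item[$(*)$] If $(x,n)\in\cF$ and $n$ is $\delta$--bad for $x$, then the data of Lemma \ref{passage} satisfy $k<N$ and $Y\ge\max\{M,2A\log(k+2)\}$.
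\end{itemize}
With $d=\dist(w,v_k(a))$ and $Y=\log(D_k(a)/d)$, define $\psi_{a,k}(w)=d^{-h}Y^{1-p}$ if $Y\ge\max\{M,L_k/2\}$, and $\psi_{a,k}(w)=0$ otherwise. Put $\psi_k=\sum_a\psi_{a,k}$. Integrating over the shells $l\le Y<l+1$ and using $m(D(v_k,r))\preceq r^h$, we obtain
\begin{equation}\label{psi}
\psi_{a,k}\preceq d^{-h}L_k^{1-p},\qquad\int\psi_{a,k}\,dm\preceq L_k^{2-p}.
\end{equation}

\begin{prop}\label{renewal}
There is $C_0$, independent of $\cF,\delta,M,N$, such that $(*)$ implies
\begin{align}
u_n&\le\beta_n+C_0\sum_{k<\min\{n,N\}}\alpha_{n-k-1}\psi_k,\label{ren1}\\
\alpha_n&\le\beta_n+\sum_{k<\min\{n,N\}}\theta_k\,\alpha_{n-k-1},\label{ren2}
\end{align}
where $\theta_k=C_0\sum_a s(v_k(a))^{-h}\max\{M,L_k(a)\}^{1-p}$.
\end{prop}

\begin{proof}
Sort the $x$ for which $n$ is bad by the data $(a,k)$ and $z=x_j$ of Lemma \ref{passage}. By \eqref{block},
$$
|(f^n)'(x)|_\sg^{-h}\preceq d^{-h}s(z)^h\,\chi_j(x)^h|(f^j)'(x)|_\sg^{-h}.
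$$
Since $(x,j)\in\cF$, the sum over all $x$ with given $(a,k,z)$ is $\preceq d^{-h}s(z)^h\alpha_j$. For given $(a,k)$, the points $z$ lie in $U_a$, have the same image, and satisfy $y(z)\ge Y/2$. Summing over them with \eqref{line} gives \eqref{ren1}.

In $\alpha_n$ these terms carry the extra factor $\chi_n(x)^h\le\min\{1,d/s(w)\}^h$. This replaces $d^{-h}$ by $\max\{d,s(w)\}^{-h}$. Now $\max\{d,s(w)\}\succeq s(v_k)$, because $d\le c\,s(v_k)$ with $c$ small forces $1+|w|\asymp1+|v_k|$. This gives \eqref{ren2}.
\end{proof}

If $\sum_{k<N}\theta_k\le1/2$, then \eqref{beta} and \eqref{ren2} yield, for every $n$,
\begin{equation}\label{alpha}
\alpha_n\le2C(\delta),\qquad\sum_{j\le n}\alpha_j\le2\sum_{j\le n}\beta_j .
\end{equation}

\subsection{Metric exactness, conservativity and ergodicity}
From here to the end of Section \ref{inv}, the hypotheses of Theorem \ref{main} hold, $X=J_f$ and $N=\infty$. By \eqref{S}, $\sum\theta_k\preceq M^{q+1-p}$. Fix $M$ with $\sum\theta_k\le1/2$.

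By \eqref{growth} there is $k_0$ such that $L_k\ge\max\{2M,3A\log(k+2)\}$ for $k\ge k_0$. For these $k$, the inequality in $(*)$ follows from \eqref{dY}. For $k<k_0$ it follows from $Y\ge\log(D_k/2\delta)$, if $\delta$ is small. We fix such a $\delta$. Then $(*)$ and \eqref{alpha} hold for every hereditary family.

\begin{prop}\label{exact}
Almost every point has infinitely many $\delta$--good times. If $m(E)>0$, then $\limsup_n m(f^n(E))=1$. In particular $m$ is conservative and ergodic.
\end{prop}

\begin{proof}
Fix $n_0$, and let $\cF$ consist of the orbits $(x,n)$ with no good time in $(n_0,n]$. Then $\beta_n=0$ for $n>n_0$, so $\sum\alpha_n<\infty$ by \eqref{alpha}. Also $\int\psi_k\,dm\to0$ by \eqref{psi} and \eqref{tract}. Hence \eqref{ren1} gives $m\{x:(x,n)\in\cF\}=\int u_n\,dm\to0$. The prepoles form a null set, so the first claim follows.

Let $x$ be an $m$--density point of $E$ with infinitely many good times. Pass to a sequence of good times $n$ along which $x_n\to w$. Let $g_n$ be the corresponding branches and $t_n=\delta|g_n'(x_n)|_\sg/2K$. Then $t_n\to0$ by Lemma \ref{shrink}. For a fixed small $\delta'$, Lemma \ref{koebe} gives
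$$
g_n(D(x_n,2\delta'))\subset D(x,t_n)\subset g_n(D(x_n,\delta/2)).
$$
Thus $m(D(x,t_n))\preceq t_n^h$ and, for large $n$,
$$
m(D(w,\delta')\setminus f^n(E))\preceq t_n^{-h}\,m(D(x,t_n)\setminus E)\to0 .
$$
Some iterate $f^l$ maps a Borel set $G\subset D(w,\delta')$ injectively onto a set of full measure. Since $|(f^l)'|_\sg^h$ is integrable on $G$, we get $m(f^{n+l}(E))\to1$. This rules out wandering sets of positive measure and nontrivial invariant sets.
\end{proof}

\section{Invariant measures}\label{inv}

Now let $\cF$ be the family of all orbits. Then $u_n=\cL^n1$, where $\cL\varphi(w)=\sum_{f(z)=w}|f'(z)|_\sg^{-h}\varphi(z)$. Put
$$
\Lambda_n=\sum_{j\le n}\alpha_j,\qquad\varphi_n=\frac1{\Lambda_n}\sum_{j\le n}u_j,\qquad\Psi=\sum_{k\ge0}\psi_k .
$$
The measure of the set where $n$ is good is at most $\beta_n\preceq\alpha_n$. So $\Lambda_n\to\infty$ by Proposition \ref{exact}. From \eqref{ren1} and \eqref{alpha},
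\begin{equation}\label{dom}
u_n\preceq1+\Psi,\qquad\varphi_n\preceq1+\Psi .
\end{equation}
Let $\gamma=q/(p-1)<1$. By regularity, the integrals $\int\dist(w,v_k)^{-h\gamma}\,dm(w)$ are bounded. So \eqref{psi} gives $\int\Psi^\gamma dm\preceq\sum_{a,k}L_k(a)^{-q}<\infty$, and $\Psi$ is finite almost everywhere.

\subsection{Existence of a $\sg$--finite invariant measure}
\begin{lem}\label{lower}
There are $\delta_1,c>0$ such that, for all large $n$,
$$
\sum_{j\le n}u_j^*\ge c\Lambda_n\quad\text{on }J_f\cap B,\qquad B=D(\infty,\delta_1).
$$
Here $u_j^*$ is the part of the sum $u_j$ coming from points for which $j$ is $\delta_1$--good.
\end{lem}

\begin{proof}
Cover $J_f$ by finitely many discs $D(\zeta_l,\delta/8)$ with $f^{i_l}(\zeta_l)=\infty$ and $i_l\le I$. For small $\delta_1$, each of them contains the image of $D(\infty,2\delta_1)$ under a branch $g_l$ of $f^{-i_l}$. Given $j$, choose $w'$ at which the sum defining $\beta_j$ is at least $\beta_j/2$, and $l$ with $w'\in D(\zeta_l,\delta/8)$. Compose the branches in that sum with $g_l$. By Lemma \ref{koebe}(c), $u^*_{j+i_l}\succeq\beta_j$ on $J_f\cap B$. Now sum over $j\le n-I$, and use \eqref{alpha} and $\Lambda_n\to\infty$.
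\end{proof}

\begin{prop}\label{exist}
There is an invariant measure $\mu=\varphi m$ with $0<\varphi\preceq1+\Psi$ almost everywhere.
\end{prop}

\begin{proof}
By \eqref{dom}, a subsequence of $\varphi_n/(1+\Psi)$ converges weak-$*$ in $L^\infty(m)$. Call the limit $\varphi/(1+\Psi)$. By Lemma \ref{lower}, $\varphi\ge c$ on $J_f\cap B$. We have $\cL\varphi_n=\varphi_n+(u_{n+1}-1)/\Lambda_n$. So, if $\Psi$ is bounded on $E$ and $t>0$, then along the subsequence
$$
\int_{f^{-1}(E)\cap\{\Psi\le t\}}\varphi\,dm\le\lim\int_E\cL\varphi_n\,dm=\int_E\varphi\,dm .
$$
Hence $\cL\varphi\le\varphi$. The function $\eta=\varphi-\cL\varphi\ge0$ satisfies $\sum_n\cL^n\eta\le\varphi<\infty$. By conservativity this sum is infinite almost everywhere on $\{\eta>0\}$, so $\eta=0$. Finally, $\{\varphi>0\}$ is forward invariant modulo null sets, so it has full measure by Proposition \ref{exact}.
\end{proof}

A conservative ergodic nonsingular map has, up to a factor, at most one absolutely continuous $\sg$--finite invariant measure \cite[Theorem 1.5.6]{A}. This gives uniqueness. Suppose $\mu$ is a probability measure and $\mu(E)>0$. The sequence $\mu(f^n(E))$ is nondecreasing, so it tends to $1$ by Proposition \ref{exact}. This is exactness, and exactness implies that the natural extension is K-mixing.

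\subsection{Finite or infinite?}
If $\sum_{a,k}L_k(a)^{2-p}<\infty$, then $\Psi$ is integrable by \eqref{psi}, and $\mu$ is finite. The next lemma completes the proof of Theorem \ref{main}.

\begin{lem}
If $\sum_kL_k(a)^{2-p}=\infty$ for some $a\in\cA_J$, then $\mu$ is infinite.
\end{lem}

\begin{proof}
We claim that, for $C_1$ large, the time $k+1$ is $\delta_1$--bad for every $z\in U_a$ with $y=y(z)\ge2L_k+C_1$. By \eqref{growth}, the sum $e^{-y}\sum_{i<k}D_i/s(v_i)$ is as small as we wish. So \eqref{lip} shows, by induction on $i\le k$, that $|(f^i)'|_\sg\le2D_i$ on $\overline D(a,e^{-y})$. If $k+1$ were $\delta_1$--good, Lemma \ref{koebe}(b) would show that the branch of $f^{-1}$ taking $f(z)$ to $z$ extends to $D(f(z),\delta_1/2KD_k)$. This disc contains $a$, which is impossible since $z$ lies in a tract.

Let $\kappa(z)=\#\{k\ge0:2L_k+C_1\le y(z)\}$ on $U_a$, and $\kappa=0$ elsewhere. For $C_1$ large, $\kappa$ vanishes outside $B$ by \eqref{der}. By \eqref{tract},
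$$
\int_B\kappa\,dm\asymp\sum_kL_k^{2-p}=\infty .
$$
By the claim and \eqref{tail}, the times $j+1,\dots,j+\kappa(x_j)$ are $\delta_1$--bad for $x$. So, for each integer $t$, the sum of $\min\{\kappa(x_j),t\}$ over the $\delta_1$--good times $j\le n$ is at most $n+t$. Integrating and applying Lemma \ref{lower}, we get
$$
c\Lambda_n\int_B\min\{\kappa,t\}\,dm\le n+t .
$$
Since $t$ is arbitrary, $\Lambda_n=o(n)$. Take a set $E$ of positive measure on which $\Psi$ is bounded. By \eqref{dom}, $\sum_{j\le n}m(f^{-j}(E))\preceq\Lambda_n=o(n)$. If $\mu$ were finite, this would contradict Birkhoff's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{der} and \eqref{growth}, $L_{n+1}-L_n\preceq1+\log L_n$. Hence $L_n=O(n\log n)$, and $\sum L_n^{2-p}$ diverges if $p\le3$. If $p>3$ and $L_n\succeq n$, it converges.
\end{proof}

\section{The tangent family}\label{tangent}

Let $f_\lambda(z)=\lambda\tan z$, with $\lambda$ near $\lambda_0=\pi i$. The asymptotic values are $\pm i\lambda$. Since $f_\lambda$ is odd, it suffices to follow $v_k(\lambda)=f_\lambda^k(i\lambda)$. We apply Proposition \ref{renewal} on $X=\oc$, with $\rho=1$, $h=2$, $p=4$ and $s(z)=(1+|z|)^{-2}$. The constants in \eqref{der}, \eqref{line}, Lemmas \ref{koebe} and \ref{passage} and Proposition \ref{renewal} are uniform near $\lambda_0$, because $f_\lambda=(\lambda/\lambda_0)f_{\lambda_0}$ and repelling cycles persist.

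We have $v_1(\lambda_0)=0$, which is a repelling fixed point. So $J_{f_{\lambda_0}}=\oc$ by the classification of Fatou components \cite{B}. A finite set of prepoles also persists. Hence, for given $\delta$, Lemma \ref{shrink} holds with $t=2$ for all $x\in\oc$ and with one $n_*$, on a neighborhood of $\lambda_0$.

We choose $\delta$ small, then $c_1$ small, and finally $S_0$ large. The symbol $o(\cdot)$ refers to $S_0\to\infty$, and $|\cdot|$ of a set of parameters is its area.

\subsection{The sets of parameters}
We say that $\lambda$ satisfies $\mathcal C(S)$ if $i\lambda$ has a $\delta$--good time $N$ such that
\begin{equation}\label{CS}
S\le\log D_N\le1.01S,\qquad N\le S^{1.02},\qquad\sum_{k\le N}(1+|v_k|)^4\le S^{2.2}.
\end{equation}
Let $S_\nu=1.1^\nu S_0$, and let $\Delta_0$ be the Euclidean disc of center $\lambda_0$ and radius $c_0e^{-S_0}$. Let $E_\nu$ be the set of $\lambda\in\Delta_0$ satisfying $\mathcal C(S_0),\dots,\mathcal C(S_\nu)$, and let $N_0,\dots,N_\nu$ be corresponding times.

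Take $c_0$ to be a small absolute constant, and let $\lambda\in\Delta_0$. Then $|v_1|\preceq c_0e^{-S_0}$. So the orbit $v_1,v_2,\dots$ stays in a small linearizing neighborhood of $0$, with $D_k\asymp|\lambda|^k$, up to the first time $N_0$ with $\log D_{N_0}\ge S_0$. This time is $\delta$--good and satisfies \eqref{CS}. Thus $E_0=\Delta_0$.

Call an orbit $(x,n)$ \emph{$S$--bounded} if $n\le S^2$ and $|x_j|\le S^{0.56}$ for all $j<n$. These orbits form a hereditary family.

\begin{lem}\label{unif}
There are absolute constants $c,C>0$ such that the following hold for $\lambda\in E_\nu$, $S=S_\nu$ and $N=N_\nu$.
\begin{enumerate}
\item[(a)] For $k\le N$ we have $L_k\ge c(k+1)^{0.98}$ and $D_k\ge ce^{L_k/2}$. Moreover,
$$
\sum_{k\le N}(1+|v_k|)^4L_k^{-5/2}\le C,\qquad\sum_{k\le N}(1+|v_k|)^2L_k^{-2}\le C .
$$
\item[(b)] The $S$--bounded orbits satisfy $(*)$ with $8\delta$ in place of $\delta$, with this $N$, and with $M=\log(c/16\delta)$.
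\item[(c)] For every $S$--bounded orbit, $r_n(x)$ and $|(f_\lambda^n)'(x)|_\sg$ are at least $e^{-S^{0.57}}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\nu$. For $k\le N_0$, (a) follows from $D_k\asymp|\lambda|^k$ and the boundedness of $v_k$. By \eqref{tail} and \eqref{CS}, the times $N_l$ increase. For $N_{l-1}<k\le N_l$ we have $S_{l-1}\le L_k\le1.02S_l$ and $k\le S_l^{1.02}$. The orbit from $v_{N_{l-1}}$ to $v_k$ is $S_{l-1}$--bounded, so (c) at stage $l-1$ gives $\log D_k\ge S_{l-1}-S_{l-1}^{0.57}\ge L_k/2$. This block of times contributes $O(S_l^{-0.3})$ to the first sum and, by the Cauchy--Schwarz inequality, $O(S_l^{-0.39})$ to the second. This proves (a).

Let $(x,n)$ be $S$--bounded with $r_n(x)<8\delta$, and apply Lemma \ref{passage}. If $k\ge N$, then $Y\ge S-A\log(S^2+2)\ge S/2$, and so $y(z)\ge S/4$. This contradicts $y(z)\preceq1+|z|\preceq S^{0.56}$. Hence $k<N$, and $Y\ge\log(D_k/16\delta)\ge M$. The inequality $Y\ge2A\log(k+2)$ follows from \eqref{dY} and (a) when $k$ exceeds an absolute constant, and from $Y\ge M$ otherwise. This proves (b).

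In the same situation, $Y\le2y(z)\preceq S^{0.56}$ and $r_n(x)\ge D_ke^{-Y}/2$. With \eqref{tail}, this gives (c).
\end{proof}

\subsection{Typical orbits of one map}
\begin{lem}\label{phase}
Let $\lambda\in E_\nu$ and $S=S_\nu$. There is a set $Z\subset\oc$ with $m(Z)\le S^{-0.001}$ and the following property. For $x\notin Z$ and $0\le t\le S$, there is an $8\delta$--good time $n\le S^{1.01}$ for $x$ such that
$$
t\le\log|(f_\lambda^n)'(x)|_\sg\le t+S^{0.95},\qquad\sum_{j\le n}(1+|x_j|)^4\le S^{2.1}.
$$
\end{lem}

\begin{proof}
In this proof, good means $8\delta$--good, and sums over $k$ run over $k<N_\nu$. By Lemma \ref{unif}(a), $(k+2)^{1/4}\preceq L_k^{0.26}$. So $\sum\theta_k(k+2)^{1/4}\preceq M^{-0.24}$, and we fix $\delta$ so small that
\begin{equation}\label{theta}
\sum\theta_k(k+2)^{1/4}\le1/2 .
\end{equation}
From now on, implied constants may depend on $\delta$. Let $H=\lfloor S^{1.01}\rfloor$.

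\emph{Size of the orbit.} For $R\ge1$ we have
$$
\int_{|w|>R}\psi_{a,k}\,dm\preceq R^{-2}(1+|v_k|)^2L_k^{-2}.
$$
If $R\le2(1+|v_k|)$, this follows from the second bound in \eqref{psi}. Otherwise $d\succeq1/(1+|v_k|)$ on $\{|w|>R\}$, and it follows from the first. Let $\tau(x)$ be the first $j$ with $|x_j|>S^{0.525}$. Apply \eqref{ren1} and \eqref{alpha} to the $S$--bounded orbits. With Lemma \ref{unif}(a) we obtain
$$
m\{\tau\ge j,\ |x_j|>R\}\preceq R^{-2}\qquad(j\le H).
$$
Hence $m\{\tau\le H\}\preceq HS^{-1.05}$ and $\int_{\{\tau>H\}}\sum_{j\le H}(1+|x_j|)^4dm\preceq HS^{1.05}$. So, outside a set of measure $O(S^{-0.04})$, we have $\tau>H$ and $\sum_{j\le H}(1+|x_j|)^4\le S^{2.1}$.

\emph{Good times.} Fix $n_0$, and consider the $S$--bounded orbits $(x,n)$ with no good time in $(n_0,n]$. For this family $\beta_n=0$ when $n>n_0$. Put $\omega_n=1+\max\{0,n-n_0\}$, so that $\omega_n\le(k+2)\omega_{n-k-1}$. By induction, \eqref{ren2} and \eqref{theta} give $\alpha_n\le2C(8\delta)\,\omega_n^{-1/4}$. Integrating \eqref{ren1}, we get for $G\geq1$ and $n_0+G\le H$
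$$
m\{\tau>H,\text{ no good time in }(n_0,n_0+G]\}\preceq G^{-1/4}\sum L_k^{-2}(k+2)^{1/4}\preceq G^{-1/4}.
$$
Divide $[1,H]$ into blocks of length $G$, ignoring a last incomplete one. For $G=\lfloor S^{0.9}\rfloor$, every block contains a good time, outside a set of measure $O(S^{0.11-0.225})$. For $G=\lfloor S^{0.005}\rfloor$, Markov's inequality shows that at least half of the blocks do, outside a set of measure $O(S^{-0.00125})$.

Let $Z$ be the union of the exceptional sets, and let $x\notin Z$. There are at least $S^{1.005}/3$ good times in $[1,H]$. By \eqref{tail} and Lemma \ref{shrink}, the derivative at least doubles between good times that are $n_*$ or more apart. So $\log|(f_\lambda^n)'(x)|_\sg>S$ at some good time $n\le H$. Between consecutive good times, this logarithm grows by at most $O(S^{0.9}\log S)$, by \eqref{der}. The first good time at which it is at least $t$ has the required properties.
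\end{proof}

\subsection{Exclusion of parameters}
Fix $\lambda_1\in E_\nu$, and write $f=f_{\lambda_1}$, $S=S_\nu$, $N=N_\nu$. The symbols $v_k,D_k$ without argument refer to $\lambda_1$.

\begin{lem}\label{shadow}
Let $x_0,\dots,x_n$ be an $f$--orbit with $n\le S^2$, $|x_j|\le S^{0.56}$ for all $j\le n$, and $|(f^n)'(x_0)|_\sg\le e^{0.65S}$. If $|\lambda-\lambda_1|+|x'-x_0|\le e^{-0.9S}$, then for $j\le n$
$$
|f_\lambda^j(x')-x_j|\le e^{-S/10},\qquad(f_\lambda^j)'(x')=(1+o(1))(f^j)'(x_0).
$$
\end{lem}

\begin{proof}
By Lemma \ref{unif}(c), the Euclidean derivative of $f$ along any piece of the orbit is at most $e^{0.7S}$. For $j<n$ we have $|\tan|\preceq S$ within Euclidean distance $1/S$ of $x_j$, and $f''/f'=2\tan$. So, as long as the errors $e_j=|f_\lambda^j(x')-x_j|$ are at most $e^{-S/10}$,
$$
e_{j+1}\le|f'(x_j)|(1+CSe_j)e_j+CS|\lambda-\lambda_1| .
$$
By induction, $e_j\le2(n+1)CSe^{-0.2S}\le e^{-S/10}$. The logarithm of the ratio of the derivatives is $O(nSe^{-S/10})$.
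\end{proof}

Let $\Delta=\Delta(\lambda_1)$ be the Euclidean disc of center $\lambda_1$ and radius $c_1/D_N$. We take $c_1\le c_0$, so that $\Delta\subset2\Delta_0$.

\begin{prop}\label{step}
We have $|\Delta\cap(E_\nu\setminus E_{\nu+1})|\le C(c_1)S^{-0.001}|\Delta|$.
\end{prop}

\begin{proof}
\emph{Step 1: from parameters to points.} Let $N'<N$ be the first time with $\log D_{N'}\ge0.6S$. By \eqref{der}, $\log D_{N'}=0.6S+o(S)$. Put $\xi(\lambda)=v_{N'}(\lambda)$. Differentiating $v_{k+1}=\lambda\tan v_k$ gives
$$
\xi'(\lambda)=(f_\lambda^{N'})'(i\lambda)\Bigl(i+\sum_{k=1}^{N'}\frac{v_k(\lambda)}{\lambda\,(f_\lambda^k)'(i\lambda)}\Bigr).
$$
For $\lambda\in\Delta$, Lemma \ref{shadow} applies to $v_0,\dots,v_{N'}$. So the $k$-th term of the sum is $O(1/D_k)$, which is summable uniformly by Lemma \ref{unif}(a). Each fixed term tends to $0$ as $\lambda\to\lambda_0$, because $v_k(\lambda_0)=0$. Thus $\xi'=(1+o(1))\,i(f^{N'})'(v_0)$ on $\Delta$, and $\xi$ is injective there.

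Let $g$ be the branch of $f^{-(N-N')}$ on $D(v_N,\delta)$ with $g(v_N)=v_{N'}$. By Lemma \ref{koebe}(b), $\xi(\Delta)\subset g(D(v_N,Cc_1))$ with $C$ absolute. For $c_1$ small compared with $\delta$, Lemma \ref{koebe}(c) shows that
$$
z(\lambda)=f^{N-N'}(\xi(\lambda))\in D(v_N,\delta/4)
$$
is injective on $\Delta$, with spherical derivative $\asymp D_N$. It also gives
\begin{equation}\label{mod}
1+|f^{k-N'}(\xi(\lambda))|\le1.01(1+|v_k|)\qquad(N'\le k<N).
\end{equation}
Let $Z$ be the set of Lemma \ref{phase} for $\lambda_1$. The parameters with $z(\lambda)\in Z$ have area $\preceq c_1^{-2}S^{-0.001}|\Delta|$. It remains to show that every $\lambda\in\Delta\cap E_\nu$ with $z=z(\lambda)\notin Z$ satisfies $\mathcal C(S')$, where $S'=1.1S$.

\emph{Step 2: the inequalities \eqref{CS}.} Apply Lemma \ref{phase} to $f$ and $z$, with $t=1.005S'-\log D_N\in[0.09S,0.11S]$. This gives a time $n$. Put $l=N-N'+n$ and $z_j=f^j(z)$. The $f$--orbit of $\xi(\lambda)$ of length $l$ ends at $z_n$ and is bounded by $2S^{0.55}$. Its derivative is
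\begin{equation}\label{total}
|(f^l)'(\xi(\lambda))|_\sg=\exp(1.005S'-0.6S+o(S))=\exp(0.5055S+o(S)).
\end{equation}
By Lemma \ref{shadow}, it is shadowed by $v_{N'}(\lambda),\dots,v_{N+n}(\lambda)$. Hence $\log D_{N+n}(\lambda)=1.005S'+o(S)$. Also $N+n\le S^{1.02}+S^{1.01}\le(S')^{1.02}$. By \eqref{mod} and the shadowing,
$$
\sum_{k\le N+n}(1+|v_k(\lambda)|)^4\le1.02^4S^{2.2}+2S^{2.1}\le(S')^{2.2}.
$$

\emph{Step 3: the time $N+n$ is $\delta$--good.} The branch of $f^{-n}$ taking $z_n$ to $z$ maps $D(z_n,4\delta)$ to a set of diameter $O(e^{-0.09S})$. Composing it with $g$ gives a branch $\Gamma$ of $f^{-l}$ on $D(z_n,4\delta)$ with $\Gamma(z_n)=\xi(\lambda)$.

By Lemma \ref{koebe}(c), all $f$--orbits of length $l$ starting in $\Gamma(D(z_n,2\delta))$ are $S$--bounded and satisfy \eqref{total}. In view of Lemma \ref{unif}(c), Lemma \ref{shadow} applies to their first $l-1$ steps. For the last step, $(\lambda,x)\mapsto f_\lambda(x)$ is Lipschitz from the Euclidean to the spherical metric. So $\Theta=f_\lambda^l\circ\Gamma$ is uniformly $o(1)$--close to the identity on $D(z_n,2\delta)$.

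By Rouch\'e's theorem, $\Theta$ has an inverse on the disc of radius $\delta$ about $\Theta(z_n)=v_{N+n}(\lambda)$. Then $\Gamma\circ\Theta^{-1}$ is a branch of $f_\lambda^{-l}$ on that disc and takes its center to $v_{N'}(\lambda)$. By \eqref{total}, its image has diameter at most $e^{-S/2}$. Since $\lambda\in E_\nu$, Lemma \ref{unif}(c) applies to $f_\lambda$ and gives $r_{N'}(i\lambda)\ge e^{-S^{0.57}}$. So the branch can be pulled back $N'$ more times, to $i\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tan}]
By the Besicovitch covering theorem, $E_\nu$ is covered with bounded overlap by some of the discs $\Delta(\lambda_1)\subset2\Delta_0$, $\lambda_1\in E_\nu$. So Proposition \ref{step} gives $|E_\nu\setminus E_{\nu+1}|\preceq S_\nu^{-0.001}|\Delta_0|$. For $E=\bigcap_\nu E_\nu$ we conclude that
$$
|\Delta_0\setminus E|\preceq S_0^{-0.001}|\Delta_0| .
$$
The radius $c_0e^{-S_0}$ of $\Delta_0$ can be any small number. It therefore suffices to prove (1)--(3) for almost every $\lambda\in E$.

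Let $\lambda\in E$. By Lemma \ref{phase} with $t=S_\nu$, almost every $x$ has $\sup_n|(f_\lambda^n)'(x)|_\sg=\infty$, and so lies in the Julia set. Hence the Julia set is $\oc$. By Lemma \ref{unif}(a), \eqref{S} holds with $q=5/2<p-1$, and $\sum L_k^{-2}<\infty$. This proves (1), and Theorem \ref{main} gives (3).

For (2), fix an open disc $O\subset\C$. Let $E_O$ be the set of $\lambda\in E$ with $v_k(\lambda)\notin O$ for all $k$, and let $\lambda_1\in E_O$. At each stage $\nu$, the set $z(\Delta)$ of Step 1 contains a disc of a fixed radius $c_2>0$. The iterated preimages of $O$ under $f=f_{\lambda_1}$ are dense. So there are finitely many closed discs $V\subset\C$, each mapped into $O$ by an iterate $f^{n_V}$, such that every disc of radius $c_2$ contains one of them.

If $z(\lambda)\in V$, Lemma \ref{shadow} gives $|v_N(\lambda)-z(\lambda)|\le e^{-S_\nu/10}$. Hence $v_{N+n_V}(\lambda)\in O$ when $\nu$ is large. Such parameters fill a proportion of $\Delta$ that is bounded below independently of $\nu$. Thus $E_O$ contains none of its density points, and $|E_O|=0$. Letting $O$ run through a countable base proves (2).
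\end{proof}

\end{document}
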